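# Guaranteed correction of aberrations and unknown modulator response in holographic atom traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that camera images can reduce the discrepancy between the calculated and the measured light pattern of a holographic atom trap to the camera noise, up to a logarithmic factor. The spatial light modulator needs no prior calibration. Its phase response and pixel crosstalk may be any unknown local function of the displayed pattern, and the aberrations may be of any strength, provided that random patterns produce a non-degenerate speckle. For $N$ pixels and a camera window covering a fixed fraction of the diffraction order, $O(\log N\,\log^4(1/\epsilon))$ images give accuracy $\epsilon$ for all holograms at once. The algorithm uses only an eigenvector calculation, linear least squares and medians, so it cannot stagnate. The results are theoretical.

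---

Ultracold atoms can be held in almost any geometry by shaping a laser beam with a phase-only spatial light modulator (SLM). The required holograms can now be calculated with predicted errors below one percent [1,2]. The real light pattern is usually worse than predicted, because the optics are aberrated and the SLM does not imprint the requested phase. The atoms experience this difference as roughness of the potential.

Bruce *et al.* [3] attacked the problem by imaging the trap and adding the measured discrepancy to the target of the next calculation. In 8–10 iterations they reached root mean square (RMS) errors of 0.7–2.3% near the trap bottom and 5.5–15.3% over the whole pattern. Their loop does not correct optical vortices. Schroff *et al.* obtained errors below 2% by also modelling pixel crosstalk [4]. The most complete current methods fit a parametric model of the apparatus to camera images [5–8]. These fits work well in practice, but they are non-convex and can end in local minima [8].

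Recovery guarantees exist for coded diffraction patterns [9], where $O(\log N)$ images are now known to suffice [10,11]. Those theorems assume that the displayed masks are known exactly, which is the very assumption that an imperfect SLM violates. To our knowledge, no comparable guarantee covers an unknown nonlinear response with crosstalk.

In this letter we give such a guarantee. Several ingredients are borrowed. Part of the SLM serves as an unknown reference, as in transmission-matrix measurements [12], and differences of images locate the field up to a phase and a conjugation at each camera pixel, as in Ref. [13]. Turning a blind problem into homogeneous linear equations is an idea from channel identification [14], vectorial phase retrieval [15] and self-calibration [16]. Our contribution is a set of such equations for an arbitrary local modulator, with a proof that logarithmically many images make them well conditioned.

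The SLM has $N=n^2$ pixels $j\in\{0,\dots,n-1\}^2$, each with $2^p$ grey levels. We write a displayed pattern as a string of bits $\pm1$. The device is assumed to be static and *local*: the field leaving a pixel depends only on the grey levels within $\rho$ pixels of it, with distances taken in the maximum norm. This dependence may be nonlinear, may differ between pixels, and may have any sub-pixel structure.

We divide the SLM into an active region showing a pattern $c$ and a margin showing a pattern $r$. They are separated by a strip, $2\rho$ pixels wide, which is never changed. The intensity at the Fourier-plane point $k$ is then

$$I(k;c,r)=g(k)\,\big|u_0(k)+U(k;c)+R(k;r)\big|^2+B(k).\tag{1}$$

The gain $g$, the static field $u_0$ and the incoherent background $B\ge0$ are unknown, and need not be smooth in $k$.

Every function of bits is a linear combination of products of bits. We can therefore write $U=V_f$ for an unknown vector function $f$, where

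$$V_h(k;c)=\sum_\nu \chi_\nu(c)\,h_\nu(k)\,e^{-ik\cdot j_\nu}.\tag{2}$$

The $\chi_\nu$ are a known list of distinct non-constant products, which are orthonormal for uniformly random $c$. Each involves only pixels within $\rho$ of a home pixel $j_\nu$, and at most $A$ share a home. The value $A=2^{p(2\rho+1)^2}$ covers every local device. For eight grey levels interacting only across pixel edges, $A=105$ suffices. The margin field $R$ has an expansion of the same type.

Traps are made with the margin parked at a fixed pattern $r_*$. We write $I(k;c)=I(k;c,r_*)$ and $s(k)=u_0(k)+R(k;r_*)$.

The camera samples a window $\Omega$ of $M=m^2$ known points, with spacing $2\pi/n$, centre $k_0$ and odd $m\le n$. We put $k=k_0+\kappa t$ with $\kappa=\pi(m-1)/n$, so that $t\in[-1,1]^2$. Units are chosen so that $f_0=f(k_0)$ has norm one. Each reading has an error of at most $\eta$, which may depend arbitrarily on the present and earlier patterns. We make three assumptions, with parameters $\delta$ and $\Lambda\ge1$.

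(a) The function $f$ is analytic near the complex polydisc $|t_1|,|t_2|\le2$, and $\|f-f_0\|\le\delta$ there.

(b) No pixel dominates: $\sum_{\nu:\,j_\nu=j}|f_\nu(k)|^2\le\Lambda/N$ for all $j$ and all $k\in\Omega$.

(c) For $k\in\Omega$ and random patterns, the covariance matrices $\Sigma_U$ of $(\operatorname{Re}U,\operatorname{Im}U)$ and $\Sigma_R$ of $(\operatorname{Re}R,\operatorname{Im}R)$ have eigenvalues in $[1/\Lambda,\Lambda]$. Also $1/\Lambda\le g\le\Lambda$ and $|s|\le\Lambda$.

Assumption (c) says that both regions produce a speckle with two quadratures. An ideal SLM with at least four equally spaced phases makes both covariances isotropic.

To interpret (a) and (b), let the pupil field be $w(x)\tau(x;c)$, where $w$ is the aberrated beam and $|\tau|\le1$ is the local reflectivity. The coefficients $\tau_\nu(x)$ of $\tau$ satisfy $\sum_\nu|\tau_\nu|^2\le1$ and vanish farther than $\ell=2\rho+\frac12$ from $j_\nu$. Applying Cauchy–Schwarz to $f_\nu(k)=\int w\tau_\nu e^{-ik\cdot(x-j_\nu)}d^2x$ gives

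$$\|f-f_0\|\le2\ell\,(e^{4\kappa\ell}-1)\|w\|_2,\qquad \sum_{j_\nu=j}|f_\nu|^2\le(2\ell)^4\max|w|^2.$$

The phase of $w$ enters neither bound. Suppose that the speckle in the window is of ordinary brightness, so that $\|w\|_2$ is of order one. Then (a) holds for a fixed ratio $M/N$, and (b) holds if the beam fills a fixed fraction of the aperture. A field-dependent aberration $e^{i\Theta(x,k)}$, with $\Theta$ analytic in $k$, only adds a bound on $|\partial\Theta/\partial k_i|$ to $\ell$ in the exponent.

The algorithm has three stages. The first consists of $L$ rounds. In each round we draw independent uniform patterns $c_0,\dots,c_3$ and $r_0,r_1,r_2$, and image all twelve combinations. At every $k$ we form two real three-component vectors $d_1,d_2$, with entries

$$(d_\mu)_i=I(c_i,r_\mu)-I(c_i,r_0)-I(c_0,r_\mu)+I(c_0,r_0).$$

We shorten each to unit length if it is longer, and call the cross product of the results $\lambda$.

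For exact readings $d_\mu=2g\operatorname{Re}(\bar y_\mu x)$, where $x_i=U(c_i)-U(c_0)$ and $y_\mu=R(r_\mu)-R(r_0)$. Hence

$$d_1\times d_2=4g^2\operatorname{Im}(\bar y_1y_2)\,(\operatorname{Re}x\times\operatorname{Im}x),\tag{3}$$

and $\lambda\cdot x=0$. This is a *linear* equation for $f$ with measured coefficients. The gain, the stray light and the reference field need not be known.

For a trial function $h$, let $v_h$ have components $V_h(c_i)-V_h(c_0)$, $i=1,2,3$. We define two seminorms by

$$Q(h)^2=\operatorname{mean}|\lambda\cdot v_h|^2,\qquad S(h)^2=\operatorname{mean}\|v_h\|^2,$$

where the means run over the rounds and over $\Omega$. Let $\mathcal P$ be the space of vector polynomials of degree at most $D$ in each of $t_1$ and $t_2$.

In the second stage we find a constant unit vector $\zeta$ that minimises $Q$, which is an eigenvector problem. We then find the $z\in\mathcal P$ that minimises $Q(z)$ subject to $\zeta^\dagger z(k)\equiv1$. The constraint is needed because the equations cannot distinguish $f$ from a $k$-dependent multiple of it.

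In the third stage we park the margin and image $J$ groups of $J_0$ fresh random patterns. Put $\psi(v)=(|v|^2,\operatorname{Re}v,\operatorname{Im}v,1)$. At each $k$, and within each group, we fit the readings to $\theta\cdot\psi(V_z)$ by least squares over $\theta\in\mathbb R^4$. Let $\hat\theta(k)$ be the componentwise median of the $J$ fits. Holograms are then calculated with the corrected model

$$\hat I(k;c)=\hat\theta(k)\cdot\psi\big(V_z(k;c)\big).$$

**Theorem.** *There are positive constants $\delta_0,C_0,C$, depending only on $A,\rho,\Lambda$, with the following property. Assume (a)–(c) with $\delta\le\delta_0$. Let $D\ge1$ satisfy*

$$M\ge C_0D^4,\qquad \epsilon:=D^2(\eta+2^{-D})\le\delta_0 .$$

*Take $L=\lceil C_0(N/M)D^4\log N\rceil$, $J=\lceil C_0\log N\rceil$ and $J_0=\lceil C_0\rceil$. Then, with probability at least $1-1/N$, every pattern $c$ satisfies*

$$\sum_{k\in\Omega}\frac{(\hat I-I)^2}{1+I+|\hat I|}\le CN\epsilon^2,\qquad \max_{k\in\Omega}|\hat I-I|\le CN\epsilon.\tag{4}$$

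Table I places this result beside the earlier ones. Larger regions can be tiled with several windows, all using the same images.

**Table I.** Comparison of correction methods. The last two rows take a camera window of order $N$ points.

| Method | Device response | Images | Accuracy |
|---|---|---|---|
| Target feedback [3] | not modelled | 8–10 iterations per trap | measured |
| Model fitting [6,8] | parametric | about 10–150 | measured |
| Coded diffraction [10,11] | known exactly | $O(\log N)$ | proved |
| This work | unknown, any local | $O(\log N\log^4(1/\epsilon))$ | proved |

To express the theorem as a trap error, take a measure region of $N_{MR}$ points in $\Omega$, on which $I$ and $|\hat I|$ are at most $I_p\ge1$. Let $\mathcal E(I)$ be the RMS value of $(I-T)/I_p$ there, where $T$ is any target. The first bound in Eq. (4) and the triangle inequality give

$$\mathcal E(I)\le\mathcal E(\hat I)+\frac{C\epsilon}{\sqrt\Gamma},\qquad \Gamma=\frac{N_{MR}I_p}{N}.\tag{5}$$

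In our units the diffraction order carries a total power of order $N$. For a trap that fills its measure region, $\Gamma$ is therefore of the order of the light-usage efficiency.

With $D=\lceil\log_2(1/\eta)\rceil$, the measured error exceeds the calculated one by $O(\eta\log^2(1/\eta)/\sqrt\Gamma)$, independently of $N$. An intensity error of order $\eta$ is unavoidable, since a constant offset in the readings cannot be distinguished from a change of $B$.

With exact readings, the second bound gives accuracy $\epsilon'$ at every camera pixel once $D$ is of order $\log(N/\epsilon')$, provided that $M\ge C_0D^4$. Every dark pixel of the real trap, including one at a vortex core, is then visible in the calculation. Moreover, a hologram that minimises the calculated RMS intensity error comes within $2\epsilon'$ of the best that the real device can produce.

We now prove the theorem. The symbols $C$ and $\gamma$ denote positive constants that depend only on $A,\rho,\Lambda$ and may change between lines. We take $\delta_0$ small and $C_0$ large in terms of them. Note that $\eta\le\epsilon\le\delta_0$ and $N\ge M\ge C_0$. Define

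$$\|h\|_\Omega^2=\frac1M\sum_{k\in\Omega}\|h(k)\|^2,\qquad F_c(h)^2=\frac1N\sum_{k\in\Omega}|V_h(k;c)|^2,$$

and set $K=4096D^4$.

**Lemma 1.** *For uniformly random $c$, any $h$ and any $q\ge2$,*

$$\big(\mathbb E|V_h(k;c)|^q\big)^{1/q}\le C\sqrt q\,\|h(k)\|.\tag{6}$$

*For $h\in\mathcal P$ and every $c$,*

$$\max_\Omega\|h(k)\|^2\le K\|h\|_\Omega^2,\qquad F_c(h)^2\le AK\|h\|_\Omega^2.\tag{7}$$

*For constant $h$, the factor $K$ can be replaced by 1.*

*Proof.* The terms of Eq. (2) with home $j$ sum to a centred variable whose squared modulus is at most $A\sum_{j_\nu=j}|h_\nu|^2$. These variables are independent when their homes are congruent modulo $2\rho+1$. Hoeffding's inequality in each of the $(2\rho+1)^2$ classes gives Eq. (6).

For constant $h$, the same bound on each home and Parseval's identity on the full $n\times n$ grid give $F_c(h)^2\le A\|h\|^2$.

Now let $P$ be a scalar polynomial of degree at most $D$ in each variable, and let $\|P\|_\infty$ be its maximum modulus on $[-1,1]^2$. Markov's inequality bounds both partial derivatives by $D^2\|P\|_\infty$. Thus $|P|\ge\|P\|_\infty/2$ within distance $1/(4D^2)$ of the maximum. Since $m\ge16D^2+1$, this neighbourhood contains at least $(m/32D^2)^2$ points of $\Omega$. Hence $\|P\|_\infty^2\le K\|P\|_\Omega^2$.

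It follows that an orthonormal basis $e_a$ of these polynomials obeys $\sum_a|e_a(k)|^2\le K$. Write $h=\sum_ae_ah_a$, so that $\|h\|_\Omega^2=\sum_a\|h_a\|^2$. Cauchy–Schwarz in $a$ and the constant case give Eq. (7). ∎

The next lemma is the central estimate. It shows that the linear equations constrain every direction other than the true one.

**Lemma 2.** *There is a constant $\gamma_1>0$, depending only on $A,\rho,\Lambda$, such that with probability at least $1-2/N^2$,*

$$S(h)\le4\|h\|_\Omega\quad\text{for all }h\in\mathcal P,$$

$$Q(h)\ge\gamma_1\|h\|_\Omega\quad\text{for all }h\in\mathcal P\text{ with }f_0^\dagger h\equiv0 .$$

*Proof.* Let $\lambda_0$ and $Q_0$ be the values of $\lambda$ and $Q$ for exact readings. Each $d_\mu$ is in error by at most $4\sqrt3\,\eta$, and shortening to unit length is 1-Lipschitz. Therefore $\|\lambda-\lambda_0\|\le14\eta$. Since $\|\lambda\|\le1$,

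$$Q\le S,\qquad |Q-Q_0|\le14\eta S.\tag{8}$$

Fix $k$ and consider one round with exact readings. The conjugate field is $\bar U=V_{\tilde f}$, where $\tilde f_\nu=\bar f_\nu e^{2ik\cdot j_\nu}$. Let $\sigma$ be the distance from $h(k)$ to the complex span of $f(k)$ and $\tilde f(k)$.

By Eq. (3), $Y=(d_1\times d_2)\cdot v_h$ equals $4g^2$ times the product of two independent determinants. One has three independent rows $(1,\operatorname{Re}R,\operatorname{Im}R)$. The other has four independent rows $(1,\operatorname{Re}U,\operatorname{Im}U,V_h)$.

A determinant with $q$ independent, identically distributed rows has mean squared modulus $q!$ times the determinant of the second-moment matrix of one row. This is Andréief's identity, obtained by expanding the determinant. It gives

$$\mathbb E|Y|^2=16g^4\,(6\det\Sigma_R)(24\,\sigma^2\det\Sigma_U)\ge\gamma\sigma^2 .$$

We have $\lambda_0\cdot v_h=Y/W$, where $W=\max(1,\|d_1\|)\max(1,\|d_2\|)$. Subtracting multiples of $f$ and $\tilde f$ from $h$ leaves $Y$ unchanged, so in estimating $Y$ we may suppose that $\|h(k)\|=\sigma$. Hölder's inequality and Eq. (6), applied also to $U$ and $R$, then give $\mathbb E|Y|^2W^2\le C\sigma^2$. For $\sigma>0$, Cauchy–Schwarz yields

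$$\mathbb E|\lambda_0\cdot v_h|^2\ge\frac{(\mathbb E|Y|^2)^2}{\mathbb E|Y|^2W^2}\ge\gamma\sigma^2,\tag{9}$$

and the final bound is trivial for $\sigma=0$.

We next average over $k$. The Gram matrix of $f$ and $\tilde f$ has eigenvalues twice those of $\Sigma_U$, so

$$\sigma^2\ge\|h(k)\|^2-\tfrac\Lambda2\big(|f^\dagger h|^2+|\tilde f^\dagger h|^2\big).$$

Let $h\in\mathcal P$ satisfy $f_0^\dagger h\equiv0$. By (a), $|f^\dagger h|\le\delta\|h(k)\|$ and $|\tilde f^\dagger h|\le\delta\|h(k)\|+|X(k)|$, where

$$X(k)=\sum_\nu f_\nu(k_0)\,h_\nu(k)\,e^{-2ik\cdot j_\nu}.$$

Expand $h=\sum_ae_ah_a$. By (b), the terms of $h_a$ with home $j$ contribute a coefficient of squared modulus at most $(\Lambda/N)\sum_{j_\nu=j}|h_{a,\nu}|^2$. The map $k\mapsto2k$ is at most four-to-one on the grid modulo $2\pi$. Cauchy–Schwarz in $a$ and Parseval's identity therefore give

$$\frac1M\sum_{k\in\Omega}|X(k)|^2\le\frac{4K\Lambda}{M}\|h\|_\Omega^2 .$$

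The mean of $\sigma^2$ over $\Omega$ is thus at least

$$\Big(1-\tfrac32\Lambda\delta^2-\frac{4K\Lambda^2}{M}\Big)\|h\|_\Omega^2\ge\tfrac12\|h\|_\Omega^2.$$

With Eq. (9), this proves $\mathbb E\,Q_0(h)^2\ge\gamma\|h\|_\Omega^2$ on the stated subspace. On all of $\mathcal P$, orthonormality gives $\mathbb E\,S(h)^2=6\|h\|_\Omega^2$.

It remains to pass from means to samples. We use the matrix Chernoff inequality [17] in the following form. Consider a sum of independent positive semidefinite $d\times d$ matrices, each of norm at most $b$, whose expectation has extreme eigenvalues $\mu_-$ and $\mu_+$. The sum has an eigenvalue below $\mu_-/2$ with probability at most $d\,e^{-\mu_-/(8b)}$. It has one above $2\mu_+$ with probability at most $d\,e^{-\mu_+/(3b)}$.

Apply this to the quadratic forms $LS^2$ on $\mathcal P$ and $LQ_0^2$ on the subspace. Here $d\le AN(D+1)^2\le N^3$, and Eq. (7) allows $b=12AKN/M$. Our choice of $L$ makes both failure probabilities at most $N^{-2}$. Hence $S\le\sqrt{12}\,\|\cdot\|_\Omega$ on $\mathcal P$, and $Q_0\ge2\gamma_1\|\cdot\|_\Omega$ on the subspace. Equation (8) completes the proof once $56\eta\le\gamma_1$. ∎

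**Lemma 3.** *On the event of Lemma 2, the function $\alpha=\zeta^\dagger f$ satisfies $\frac12\le|\alpha|\le2$. With $\varphi=f/\alpha$, every pattern $c$ satisfies*

$$\max_\Omega\|z-\varphi\|\le C\epsilon,\qquad F_c(z-\varphi)\le C\epsilon,\qquad F_c(\varphi)\le C.\tag{10}$$

*Proof.* We begin with an approximation bound. Let $y$ be analytic with $\|y\|\le H$ on the polydisc in (a), and let $y_D\in\mathcal P$ be its Taylor truncation. By Cauchy's estimate, the coefficient of $t_1^{a_1}t_2^{a_2}$ has norm at most $H2^{-a_1-a_2}$.

Each of the seminorms $S$, $F_c$ and $\max_\Omega\|\cdot\|$ is at most $C$ on constant unit vectors. None increases on multiplication by a monomial, since $|t_1|,|t_2|\le1$ on $\Omega$. Summing the series, each is at most $CH$ on $y$ and at most $CH2^{-D}$ on $y-y_D$.

Since $Q_0(f)=0$, Eq. (8) and the definition of $\zeta$ give

$$Q(\zeta)\le Q(f_0)\le14\eta S(f)+S(f-f_0)\le C(\eta+\delta).$$

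Write $\zeta=af_0+h$ with $h\perp f_0$. Lemma 2 gives $\gamma_1\|h\|\le Q(\zeta)+Q(f_0)$. Thus $\zeta$ lies within $\delta'=C(\eta+\delta)$ of a phase multiple of $f_0$. For small $\delta_0$ it follows that $\frac12\le|\alpha|\le2$ throughout the polydisc. Hence $\varphi$ is analytic there, with $\|\varphi\|\le3$.

Next let $h\in\mathcal P$ satisfy $\zeta^\dagger h\equiv0$. Its component along $f_0$ has norm at most $\delta'\|h\|_\Omega$. Applying the two parts of Lemma 2 to the two components, we obtain

$$Q(h)\ge\big[\gamma_1(1-\delta')-4\delta'\big]\|h\|_\Omega\ge\tfrac12\gamma_1\|h\|_\Omega .$$

Because $\zeta^\dagger\varphi\equiv1$, the truncation $\varphi_D$ obeys the same constraint as $z$. Therefore $Q(z)\le Q(\varphi_D)$. Using $Q_0(\varphi)=0$,

$$\tfrac12\gamma_1\|z-\varphi_D\|_\Omega\le2Q(\varphi_D)\le28\eta S(\varphi)+2S(\varphi-\varphi_D)\le C(\eta+2^{-D}).$$

Equation (7) and the approximation bound now give Eq. (10). ∎

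From here on write $V=V_z$ and $\Phi=V_\varphi=U/\alpha$. The true intensity is

$$I=g|s+\alpha\Phi|^2+B=\theta\cdot\psi(\Phi),\tag{11}$$

where the first three components of $\theta(k)$ are bounded by $C$. Consequently

$$\big|\theta\cdot(\psi(V)-\psi(\Phi))\big|\le C(1+|V|+|\Phi|)\,|V-\Phi|.\tag{12}$$

**Lemma 4.** *Condition on any outcome of the first two stages in the event of Lemma 2. With probability at least $1-1/N^2$, $\|\hat\theta(k)-\theta(k)\|\le C\epsilon$ for all $k\in\Omega$.*

*Proof.* Fix $k$. We first show that the second-moment matrix of $\psi(\Phi)$ is bounded below. Put $a_\nu=f_\nu e^{-ik\cdot j_\nu}$, so that $|U|^2=\sum_{\nu,\nu'}\chi_\nu\chi_{\nu'}a_\nu\bar a_{\nu'}$. Call a pair $\nu,\nu'$ *far* if its homes are more than $6\rho$ apart.

The product of a far pair involves two non-empty clusters of pixels, more than $4\rho$ apart. Each $\chi$ involves a set of diameter at most $2\rho$. In any other way of writing this product as two $\chi$'s, each factor must therefore meet exactly one cluster, and the two factors cannot overlap. So the product determines the unordered pair. It is also orthogonal to $1$, $U$ and $\bar U$.

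The squared $L^2$ distance from $|U|^2$ to the span of these three functions is thus at least $2\sum_{\rm far}(\operatorname{Re}a_\nu\bar a_{\nu'})^2$, summed over ordered pairs. The same sum over *all* ordered pairs equals $\|f\|^4+|\sum_\nu a_\nu^2|^2$. By (b), the pairs that are not far contribute at most $2(12\rho+1)^2\Lambda\|f\|^2/N$. The distance is therefore bounded below by a constant.

It follows that $\|\xi\cdot\psi(\Phi)\|_{L^2}\ge\gamma|\xi_1|$ for every $\xi\in\mathbb R^4$. Removing the first term changes this norm by at most $C|\xi_1|$, and by (c) the remainder has norm at least $\gamma\|(\xi_2,\xi_3,\xi_4)\|$. Together these give $\|\xi\cdot\psi(\Phi)\|_{L^2}\ge\gamma\|\xi\|$.

Equations (6) and (10) give $\|\psi(V)-\psi(\Phi)\|_{L^2}\le C\epsilon$, so the same lower bound holds for $\psi(V)$, with a smaller $\gamma$.

Now consider one group. The fourth moments of $\psi(V)$ are bounded by Eq. (6). For large $J_0$, Chebyshev's inequality shows that its empirical second-moment matrix has least eigenvalue at least $\gamma$ with probability at least 0.9. By Eq. (12) and Markov's inequality, the empirical mean square of $\theta\cdot(\psi(V)-\psi(\Phi))$ is at most $C\epsilon^2$ with probability at least 0.9.

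When both events hold, the least-squares fit is within $C(\epsilon+\eta)\le2C\epsilon$ of $\theta$, whatever the reading errors. The events depend only on the fresh patterns, so they are independent between groups. By Hoeffding's inequality, a strict majority of groups succeed except with probability $e^{-0.18J}\le N^{-3}$. The median then has the required accuracy. A union bound over $\Omega$ finishes the proof. ∎

*Proof of the theorem.* The events of Lemmas 2 and 4 hold together with probability at least $1-3/N^2\ge1-1/N$. On them, Eq. (12) gives, for every $c$,

$$|\hat I-I|\le C\epsilon(1+|V|^2)+C(1+|V|+|\Phi|)\,|V-\Phi|.\tag{13}$$

By Eq. (11) and (c), $1+I\ge\gamma(1+|\Phi|^2)$, and likewise $1+\theta\cdot\psi(V)\ge\gamma(1+|V|^2)$. The prediction $\hat I$ differs from $\theta\cdot\psi(V)$ by at most $C\epsilon(1+|V|^2)$. For small $\delta_0$ we conclude that

$$1+I+|\hat I|\ge\gamma(1+|V|^2+|\Phi|^2).$$

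Hence

$$\frac{(\hat I-I)^2}{1+I+|\hat I|}\le C\epsilon^2(1+|V|^2)+C|V-\Phi|^2 .$$

Summing over $\Omega$ and using Eq. (10) proves the first bound in Eq. (4). Equation (10) also gives $|V|,|\Phi|\le C\sqrt N$ and $|V-\Phi|\le C\epsilon\sqrt N$ at every $k$. Inserting these in Eq. (13) proves the second. ∎

In summary, a polylogarithmic number of camera images corrects aberrations, phase-response errors, crosstalk, stray light and detector gain together. The correction needs no starting estimate and holds for every trap in the window. The residual discrepancy is set by the reading error rather than by a stagnation point.

The result has limits. We report no experiment or simulation. The constants have not been evaluated and grow with $A$, so we do not claim that the algorithm needs fewer images in practice than the fits of Refs. [6,8]. The margin costs some laser power, and drift and errors in the camera geometry lie outside the model. The theorem also leaves the search for a good hologram to an optimiser: it guarantees that the accuracy found in the calculation is delivered by the apparatus.

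A natural next step is to use the linear solution as the starting point of a parametric fit, which may combine its global reliability with the economy of a small model. It would also be useful to remove the margin by letting different parts of the SLM take turns as the reference.

---

[1] M. Pasienski and B. DeMarco, Opt. Express **16**, 2176 (2008).

[2] H. Swan, A. Torchylo, M. J. Van de Graaff, J. Rudolph and J. M. Hogan, High-fidelity holographic beam shaping with optimal transport and phase diversity, arXiv:2408.17025.

[3] G. D. Bruce, M. Y. H. Johnson, E. Cormack, D. Richards, J. Mayoh and D. Cassettari, Feedback-enhanced algorithm for aberration correction of holographic atom traps, J. Phys. B **48**, 115303 (2015); arXiv:1409.3151.

[4] P. Schroff, A. La Rooij, E. Haller and S. Kuhr, Accurate holographic light potentials using pixel crosstalk modelling, Sci. Rep. **13**, 3252 (2023).

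[5] Y. Peng, S. Choi, N. Padmanaban and G. Wetzstein, Neural holography with camera-in-the-loop training, ACM Trans. Graph. **39**(6) (2020).

[6] P. Schroff, E. Haller, S. Kuhr and A. La Rooij, Rapid stochastic spatial light modulator calibration and pixel crosstalk optimization, Opt. Express **32**, 48957 (2024).

[7] M. Zimmermann, A. Brenner, T. Haist and S. Reichelt, Impact of aberrations in SLM-based far-field holography, arXiv:2602.04330.

[8] A. J. Wojcik, D. Singh, H. J. Joyce and T. D. Wilkinson, Digital twin for full field-of-view Fraunhofer holographic patterning, arXiv:2610.02518.

[9] E. J. Candès, X. Li and M. Soltanolkotabi, Phase retrieval from coded diffraction patterns, Appl. Comput. Harmon. Anal. **39**, 277 (2015).

[10] G. Huang and S. Li, PhaseLift for coded diffraction patterns: optimal sampling rate, arXiv:2608.02450.

[11] J.-F. Cai, Z. Jin, T. Wu and R. Xia, Stable recovery and benign overparameterized landscapes for phase retrieval from coded diffraction patterns, arXiv:2609.30825.

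[12] S. M. Popoff *et al.*, Phys. Rev. Lett. **104**, 100601 (2010).

[13] S. Gupta, R. Gribonval, L. Daudet and I. Dokmanić, Don't take it lightly: phasing optical random projections with unknown operators, arXiv:1907.01703.

[14] G. Xu, H. Liu, L. Tong and T. Kailath, IEEE Trans. Signal Process. **43**, 2982 (1995).

[15] O. Raz, N. Dudovich and B. Nadler, IEEE Trans. Inf. Theory **59**, 7632 (2013).

[16] S. Ling and T. Strohmer, Self-calibration and bilinear inverse problems via linear least squares, arXiv:1611.04196.

[17] J. A. Tropp, User-friendly tail bounds for sums of random matrices, Found. Comput. Math. **12**, 389 (2012), Theorem 1.1.
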